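\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\title[Salem stretch factors from four squares]{Salem stretch factors and totally real fields from sums of four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston's construction turns a filling pair of multicurves into pseudo-Anosov maps. Pankau proved that the resulting stretch factors include a power of each Salem number, in a genus determined by its degree, and that their trace fields include all totally real number fields. We give a short proof of both theorems. The intersection matrix of the multicurves is given by a single formula, whose only arithmetic ingredients are the trace form and Lagrange's four-square theorem.
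\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed oriented surface of genus $g$. A \textit{pseudo-Anosov} map of $S_g$ preserves two transverse measured foliations and multiplies their measures by $\lambda$ and $\lambda^{-1}$, for some $\lambda>1$ called its \textit{stretch factor}. Stretch factors are algebraic units, and one would like to know which units occur.

For maps coming from Thurston's construction \cite{Th}, the \textit{trace field} $\Q(\lambda+\lambda^{-1})$ is totally real; see \cite{HL}. Salem numbers pass this test, although those with a conjugate on the unit circle never occur in Penner's construction \cite{SS}. The purpose of this paper is to simplify the proofs of the following two theorems of Pankau \cite{Pa}.

\begin{thmA}
Let $\lambda$ be a Salem number of degree $d$. Then Thurston's construction yields a pseudo-Anosov map on the closed surface of genus $4d^2-2d+1$ whose stretch factor is a positive integer power of $\lambda$. In particular, the genus depends only on $d$.
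\end{thmA}

\begin{thmB}
Let $K\subset\R$ be a totally real number field. Then Thurston's construction yields a pseudo-Anosov map with trace field $K$.
\end{thmB}

Pankau's strategy, which we keep, is to make $\lambda^k+\lambda^{-k}$ the leading eigenvalue of a positive symmetric integer matrix, and to realize that matrix by curves. Most of his work goes into finding the matrix. He takes a rational symmetric matrix from a theorem of Estes \cite{Es}, rotates it using the density of $SO(n;\Q)$ in $SO(n)$, places it in a block matrix of twice the size, analyzes the powers of the block matrix, and clears denominators through the rational canonical form. Theorem B takes a second argument, based on Dirichlet's unit theorem. Liechti and Pankau \cite{LP} extended the result to all bi-Perron numbers with real or unimodular conjugates, following the same steps to find the matrix.

We replace these steps by the formula
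\[
Q_{ij}=2\delta_{ij}+\Tr\bigl((\lambda^k+\lambda^{-k}-2)\,w_iw_j\bigr),
\]
where the $w_i$ are suitable positive elements of the trace field. The vector $(w_i)$ is the required eigenvector, the entries are positive when $k$ is large, and they are integers when $\lambda^k\equiv1$ modulo a common denominator. The same matrix proves both theorems. The price is a larger genus than Pankau's; see the remark at the end of Section 4.

Several of the ideas are borrowed. Producing symmetric matrices from trace forms and sums of squares is a classical method; see \cite{Kr,Be,Es,BEG}. Taking a power to gain positivity, and to gain integrality from a finite quotient, comes from \cite{Pa}. So do the surface in Section 3 and its genus formula, which the arXiv version of \cite{Pa} states with the proof deferred. We prove that formula by the usual count of vertices on a square-tiled surface. No result of \cite{Pa}, \cite{LP} or \cite{Es} is used.

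Section 2 recalls Thurston's construction. Section 3 builds the surface and Section 4 builds the matrix. Theorems A and B are deduced in Sections 5 and 6.

\section{Thurston's Construction}

We need only the case in which each curve is twisted once.

\begin{definition}
A \textit{multicurve} is a finite set of disjoint, essential, pairwise non-isotopic simple closed curves. Two multicurves $C=\{C_i\}$ and $D=\{D_j\}$ are \textit{tight} if each $|C_i\cap D_j|$ equals the geometric intersection number of $C_i$ and $D_j$. They \textit{fill} if the complement of their union consists of disks. Their \textit{intersection matrix} has entries $|C_i\cap D_j|$.
\end{definition}

Write $T_C$ and $T_D$ for the products of the right Dehn twists about the curves of $C$ and of $D$.

\begin{thm}[Thurston \cite{Th}; see {\cite[Theorem 14.1]{FM}}]
Let $C,D$ be tight, filling multicurves on $S_g$, $g\ge2$, with intersection matrix $Q$, and let $\nu$ be the largest eigenvalue of $QQ^T$. There is a homomorphism $\langle T_C,T_D\rangle\to PSL(2;\R)$ with
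\[
T_C\mapsto\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
T_D\mapsto\begin{bmatrix}1&0\\-\nu&1\end{bmatrix}.
\]
A mapping class with hyperbolic image is pseudo-Anosov, and its stretch factor is the spectral radius of that image.
\end{thm}

The next lemma is Observation 2 of \cite{Pa}.

\begin{lem}\label{lem:twist}
In this situation, suppose that $Q$ is symmetric with positive entries, and has a positive eigenvector with eigenvalue $\mu+\mu^{-1}$, where $\mu>1$. Then $T_CT_D$ is pseudo-Anosov with stretch factor $\mu^2$.
\end{lem}

\begin{proof}
By Perron--Frobenius, $\nu=(\mu+\mu^{-1})^2$. The product of the two matrices above has trace $2-\nu=-\mu^2-\mu^{-2}$, so its eigenvalues are $-\mu^{\pm2}$.
\end{proof}

\section{Building the Surface from a Matrix}

In this section we glue a surface out of squares, one for each intersection point.

\begin{thm}\label{thm:surface}
Let $Q$ be a nonsingular $m\times m$ integer matrix, $m\ge2$, with all entries at least $2$. Then $Q$ is the intersection matrix of two tight, filling multicurves on the closed surface of genus $m^2-m+1$.
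\end{thm}

\begin{proof}
Take a unit square for each triple $(i,j,r)$ with $i,j\in\Z/m\Z$ and $1\le r\le Q_{ij}$. Define permutations $h$ and $v$ of the squares by
\begin{gather*}
h(i,j,r)=v(i,j,r)=(i,j,r+1)\quad\text{if } r<Q_{ij},\\
h(i,j,Q_{ij})=(i,j+1,1),\qquad v(i,j,Q_{ij})=(i+1,j,1).
\end{gather*}
Glue by translations the right side of each square $x$ to the left side of $h(x)$, and its top to the bottom of $v(x)$. This gives a closed oriented surface $S$.

The squares with a given $i$ form one cycle of $h$, so their horizontal midlines form a simple closed curve $C_i$. Likewise the vertical midlines of the squares with a given $j$ form a simple closed curve $D_j$. The $C_i$ are disjoint, as are the $D_j$. The curves $C_i$ and $D_j$ cross $Q_{ij}>0$ times, always with the same sign. Hence $S$ is connected, the curves are essential, and their geometric intersection numbers are the $Q_{ij}$. Since $Q$ has distinct rows and distinct columns, no two $C_i$ and no two $D_j$ are isotopic. Each complementary region consists of the quarter squares around one vertex, so it is a disk.

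To find the genus we count vertices. The top right corner of $x$ is the bottom left corner of both $hv(x)$ and $vh(x)$, and a turn through the angle $2\pi$ about this vertex leads from the first of these squares to the second. So the vertices correspond to the cycles of the permutation $p\colon hv(x)\mapsto vh(x)$. For $x=(i,j,r)$, using that all entries of $Q$ are at least $2$, we have
\[
\begin{array}{l|c|c}
 & hv(x) & vh(x)\\ \hline
r\le Q_{ij}-2 & (i,j,r+2) & (i,j,r+2)\\
r=Q_{ij}-1 & (i,j+1,1) & (i+1,j,1)\\
r=Q_{ij} & (i+1,j,2) & (i,j+1,2)
\end{array}
\]
Thus $p$ fixes the squares with $r\ge3$, and on the $2m^2$ squares with $r\le2$ it shifts $(i,j)$ by $\pm(1,-1)$, forming $2m$ cycles of length $m$. If there are $N$ squares, then there are $2N$ edges and $N-2m^2+2m$ vertices. Therefore $\chi(S)=2m-2m^2$, and the genus is $m^2-m+1$.
\end{proof}

\section{Building the Matrix from the Trace Form}

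In this section $K\subset\R$ is a totally real number field of degree $n$. The letters $\sigma,\tau$ range over its $n$ embeddings in $\R$, the inclusion is denoted by $\id$, and $\Tr(x)=\sum_\sigma\sigma(x)\in\Q$.

\begin{lem}\label{lem:frame}
There are positive numbers $w_1,\dots,w_{4n}\in K$ such that the $n$ vectors
$\w_\sigma=(\sigma(w_1),\dots,\sigma(w_{4n}))^T\in\R^{4n}$
are orthonormal.
\end{lem}

\begin{proof}
The form $\Tr(xy)$ on the $\Q$-vector space $K$ is positive definite. Choose an orthogonal basis $e_1,\dots,e_n$ and put $q_a=1/\Tr(e_a^2)$. The square matrix $\bigl(\sqrt{q_a}\,\sigma(e_a)\bigr)_{\sigma,a}$ has orthonormal columns, so it has orthonormal rows:
\[
\sum_a q_a\,\sigma(e_a)\tau(e_a)=\delta_{\sigma\tau}.
\]
By Lagrange's theorem the positive rational $q_a$ is a sum $\sum_{b=1}^4r_{ab}^2$ of four rational squares. We may take all four to be nonzero, by discarding zeros and using $r^2=(3r/5)^2+(4r/5)^2$ as needed. Let the $w_i$ be the $4n$ numbers $\pm r_{ab}e_a$, with the signs that make them positive. Then the left side of the displayed equation is $\w_\sigma\cdot\w_\tau$.
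\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda>1$ be such that $t=\lambda+\lambda^{-1}$ is an algebraic integer in $K$, with $|\sigma(t)|<t$ for all $\sigma\ne\id$. Then, for some $k\ge1$, Thurston's construction yields a pseudo-Anosov map in genus $16n^2-4n+1$ with stretch factor $\lambda^{2k}$ and trace field $K$.
\end{thm}

\begin{proof}
Put $t_k=\lambda^k+\lambda^{-k}$. The recursion $t_{k+1}=t\,t_k-t_{k-1}$ shows that $t_k\in K$, and that $\sigma(t_k)=z^k+z^{-k}$ if $\sigma(t)=z+z^{-1}$. We may take $|z|\ge1$. Since $\sigma(t)$ is real, $z$ is real or unimodular, so $|\sigma(t)|<t$ forces $|z|<\lambda$. Hence
\begin{equation}\label{eq:small}
\sigma(t_k)/t_k\to0\quad\text{as }k\to\infty,\quad\text{for all }\sigma\neq\id.
\end{equation}
With the $w_i$ of Lemma \ref{lem:frame}, consider the symmetric $4n\times4n$ matrix
\[
Q=2I+\sum_\sigma\bigl(\sigma(t_k)-2\bigr)\w_\sigma\w_\sigma^T,
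\qquad\text{that is,}\qquad
Q_{ij}=2\delta_{ij}+\Tr\bigl((t_k-2)w_iw_j\bigr).
\]

\textit{Eigenvalues.} By orthonormality, $Q$ multiplies $\w_\sigma$ by $\sigma(t_k)\ne0$, and it multiplies the orthogonal complement of the $\w_\sigma$ by $2$. So $Q$ is nonsingular, and has the positive eigenvector $\w_{\id}$ with eigenvalue $t_k$.

\textit{Positivity.} By \eqref{eq:small} and $t_k\to\infty$, we have $Q_{ij}/t_k\to w_iw_j>0$. So all entries of $Q$ are at least $2$ when $k$ is large.

\textit{Integrality.} Choose an integer $c\ge1$ such that every $cw_iw_j$ is an algebraic integer. The roots $\lambda^{\pm1}$ of $x^2-tx+1$ are algebraic integers, so the ring $R=\Z[\lambda,\lambda^{-1}]$ consists of algebraic integers and $R/cR$ is finite. Let $k$ be a multiple of the order of the unit $\lambda$ in $R/cR$. Then $t_k-2\in cR$. Hence $(t_k-2)w_iw_j$ is an algebraic integer in $K$, and $Q_{ij}\in\Z$.

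Take such a multiple $k$ to be large. Theorem \ref{thm:surface} with $m=4n$ and Lemma \ref{lem:twist} with $\mu=\lambda^k$ give a map with the stated genus and stretch factor. By \eqref{eq:small}, no $\sigma\ne\id$ fixes $t_{2k}$, so its trace field $\Q(t_{2k})$ is all of $K$.
\end{proof}

\begin{remark}
Pankau's matrix has size at most $n+2$, while ours has size $4n$. One can lower $4n$ to $n+3$ by quoting more than Lagrange's theorem. A positive definite rational form of rank at least $4$ represents every positive rational \cite[Chapter IV, \S3]{Se}. So we can successively choose orthogonal vectors $u_1,\dots,u_n\in\Q^{n+3}$ with $u_a\cdot u_a=q_a$. Take the $w_i$ to be the absolute values of the coordinates of $\sum_ae_au_a$. If some of them vanish, discard those and restore the count by splitting another $w$ into $3w/5$ and $4w/5$. The rest of the proof is unchanged.
\end{remark}

\section{Proof of Theorem A}

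\begin{definition}
A \textit{Salem number} is a real algebraic unit $\lambda>1$ whose Galois conjugates are $\lambda$, $\lambda^{-1}$, and possibly further numbers of modulus $1$.
\end{definition}

\begin{proof}[Proof of Theorem A]
Put $t=\lambda+\lambda^{-1}$ and $K=\Q(t)$. The conjugates of the algebraic integer $t$ are the numbers $z+z^{-1}$ with $z$ conjugate to $\lambda$. Apart from $t>2$ they all lie in $[-2,2]$, so Theorem \ref{thm:main} applies. The automorphism $\lambda\mapsto\lambda^{-1}$ of $\Q(\lambda)$ fixes $K$, so $[\Q(\lambda):K]=2$ and $d=2n$. The genus is therefore $16n^2-4n+1=4d^2-2d+1$.
\end{proof}

\begin{example}
For the Salem number with minimal polynomial $x^4-2x^3+x^2-2x+1$ we have $t=1+\sqrt2$. The orthogonal basis $1,\sqrt2$ gives $q_1=\frac14+\frac14$ and $q_2=\frac14$. If we skip the padding to $4n$ terms, which only serves to make the genus uniform, then $\w_{\id}=\frac12(1,1,\sqrt2)^T$. For $k=6$ we find $t_6=22+16\sqrt2$ and
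\[
Q=\begin{bmatrix}12&10&16\\10&12&16\\16&16&22\end{bmatrix}.
\]
So $\lambda^{12}$ is a stretch factor in genus $7$.
\end{example}

\section{Proof of Theorem B}

It suffices to find one number in $K$ to which Theorem \ref{thm:main} applies.

\begin{proof}[Proof of Theorem B]
Write $K=\Q(\theta)$ with $\theta$ an algebraic integer, and choose a fraction $a/b$ that is closer to $\theta$ than to any other conjugate of $\theta$. For a large integer $L$, the algebraic integer
\[
t=L-(b\theta-a)^2
\]
satisfies $t>2$, and $0<\sigma(t)<t$ for all $\sigma\ne\id$. Apply Theorem \ref{thm:main} to the solution $\lambda>1$ of $\lambda+\lambda^{-1}=t$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also recovers the realization statement in \cite[Theorem 1]{LP}. There $\lambda>1$ is a unit, and each of its conjugates $z\notin\{\lambda,\pm\lambda^{-1}\}$ is real or unimodular with $\lambda^{-1}<|z|<\lambda$. For these $z$, the number $z^2+z^{-2}$ is real and has absolute value less than $\lambda^2+\lambda^{-2}$. So the theorem applies to $\lambda^2$ and $K=\Q(\lambda^2+\lambda^{-2})$.
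\end{remark}

\end{document}
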